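\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Rn}{{\mathbb{R}^n}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\w}{\boldsymbol{w}}
\newcommand{\px}{{p(\cdot)}}
\newcommand{\qx}{{q(\cdot)}}
\newcommand{\A}{A^{\w}_{\px,\qx}}
\newcommand{\B}{B^{\w}_{\px,\qx}}
\newcommand{\F}{F^{\w}_{\px,\qx}}
\newcommand{\Pa}{\ensuremath{(\mathrm{P}_a)}}

\begin{document}

\title[The optimal parameter in the maximal characterization]{On the optimal parameter in the maximal characterization of variable $2$-microlocal spaces}
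\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study for which decay parameters $a$ the Peetre maximal functions characterize a given $2$-microlocal space with all exponents variable. For Besov spaces we obtain a necessary and sufficient condition, limiting cases included. For Triebel--Lizorkin spaces we find the exact critical value of $a$, and we show that the question at the critical value itself contains the boundedness problem for arbitrary nonnegative matrices. For variable smoothness the two critical values are $s^+-(s-n/p)^-$ and the maximum of this number and $n/q^-$.
\end{abstract}

\maketitle

\section{Introduction}

The maximal functions of Peetre \cite{Pee75} depend on a decay parameter $a>0$, and an estimate for them is stronger when $a$ is smaller. They give equivalent quasi-norms in $B^s_{p,q}$ if $a>n/p$, and in $F^s_{p,q}$ if $a>n/\min\{p,q\}$. Christ and Seeger \cite{CS06} proved that the restriction involving $q$ is necessary for the underlying maximal inequality.

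Spaces in which $s$, $p$ and $q$ all depend on the point are due to Diening, H\"ast\"o and Roudenko \cite{DHR09} and to Almeida and H\"ast\"o \cite{AH10}. In the $2$-microlocal scales $\B$ and $\F$ the factors $2^{js(x)}$ are replaced by weights $w_j(x)$, whose spatial growth is limited by a number $\alpha\ge0$. For these scales the maximal characterization goes back to Kempka \cite{Kem09} and to Kempka and Vyb\'{\i}ral \cite{KV12}. Our starting point is the version of Almeida and Caetano \cite[Theorem~3.1]{AC16}, which requires
\begin{equation}\label{old}
a>\alpha+\frac n{p^-}+c_{\log}(1/q)\quad\text{or}\quad a>\alpha+\frac n{\min\{p^-,q^-\}}
\end{equation}
in the $B$ case and in the $F$ case, respectively. Modified maximal functions were used by Drihem \cite{Dri12}, and related scales were treated in \cite{CK,KSU,YZY}. As far as we know, the literature on variable spaces contains only sufficient conditions on $a$.

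Here we look for the true range of $a$, for each weight sequence and each pair of exponents covered by \cite{AC16}. Notation is fixed in Section~\ref{sec:prelim} and the results are stated in Section~\ref{sec:main}. In the $B$ case the answer is complete: the characterization holds if and only if a testing condition on single dyadic cubes is satisfied (Theorem~\ref{thm:B}). The critical value of $a$ does not depend on $q$, although the validity at that value does. In the $F$ case we compute the critical value (Theorem~\ref{thm:F}). It involves a second quantity, which records on how many scales the weights oscillate. At the critical value itself we settle the $F$ case for constant $p\le\qx$ and for constant smoothness, but not in general. Example~\ref{ex:matrix} shows that testing on cubes is not enough there, and that a general criterion would have to decide which nonnegative matrices are bounded on $\ell_{p/q}$.

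Section~\ref{sec:discrete} reduces the problem to sequences, Sections~\ref{sec:B} and~\ref{sec:F} contain the proofs of the two theorems, and Section~\ref{sec:examples} deals with special weights.

\section{Preliminaries}\label{sec:prelim}

We write $f\lesssim g$ if $f\le cg$ with $c$ independent of the varying quantities, and $f\approx g$ if also $g\lesssim f$. Further, $t_+=\max\{t,0\}$, and $g^+$, $g^-$ are the supremum and the infimum of a function $g$ on $\Rn$.

\subsection{Exponents and mixed spaces}

A real function $g$ belongs to $C^{\log}_{\mathrm{loc}}$ if $|g(x)-g(y)|\le c_{\log}(g)/\log(e+1/|x-y|)$ for all $x\ne y$. It belongs to $C^{\log}$ if in addition $|g(x)-g_\infty|\lesssim1/\log(e+|x|)$ for some number $g_\infty$. Since $2^j\le(1+2^j|x-y|)/|x-y|$, every $g\in C^{\log}_{\mathrm{loc}}$ satisfies
\begin{equation}\label{move}
2^{j|g(x)-g(y)|}\lesssim(1+2^j|x-y|)^{|g(x)-g(y)|},\qquad j\in\N_0.
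\end{equation}

Throughout, $p,q:\Rn\to(0,\infty]$ satisfy $1/p,1/q\in C^{\log}$, and $p^+,q^+<\infty$ in the $F$ case. The space $L_\px$ has the modular $\int|f(x)|^{p(x)}dx$, where $t^\infty$ is $0$ for $t\le1$ and $\infty$ for $t>1$. The spaces $L_\px(\ell_\qx)$ and $\ell_\qx(L_\px)$ have the modulars
\[
\int\Big(\sum_{j\ge0}|f_j(x)|^{q(x)}\Big)^{p(x)/q(x)}dx\qquad\text{and}\qquad\sum_{j\ge0}\mathfrak m(f_j),
\]
respectively, where $\mathfrak m(f)=\inf\{t>0:\|t^{-1/\qx}f\,|L_\px\|\le1\}$. Each space carries its Luxemburg quasi-norm, which is at most $1$ exactly when the modular is. A bound for the modular gives a bound for the quasi-norm, and conversely if the exponents are bounded. The spaces have the lattice and Fatou properties. By the Aoki--Rolewicz theorem, series whose terms have geometrically decaying quasi-norms can be summed, and a sum of $k$ terms costs at most a power of $k$.

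For a ball or cube $E$, the quasi-norm $\|\chi_E\,|L_\px\|$ is comparable to $|E|^{1/p(x)}$, $x\in E$, if $|E|\le1$, and to $|E|^{1/p_\infty}$ if $|E|\ge1$ \cite[Corollary~4.5.9]{DHHR11}. Hence
\begin{equation}\label{ball}
\|\chi_{B(y,2^{k-j})}\,|L_\px\|\lesssim2^{kn/p^-}2^{-jn/p(y)},\qquad j,k\in\N_0,\ y\in\Rn.
\end{equation}

\subsection{Weights and $2$-microlocal spaces}

We fix $\w=(w_j)_{j\ge0}\in\mathcal W^\alpha_{\alpha_1,\alpha_2}$, that is, positive measurable functions with
\[
w_j(x)\lesssim w_j(y)(1+2^j|x-y|)^\alpha,\qquad2^{\alpha_1}w_j\le w_{j+1}\le2^{\alpha_2}w_j.
\]
Take $\varphi_0,\varphi\in\cS$ whose Fourier transforms are supported in $\{|\xi|\le2\}$ and $\{\frac12\le|\xi|\le2\}$ and have no zeros in $\{|\xi|\le\frac53\}$ and $\{\frac35\le|\xi|\le\frac53\}$, respectively. Put $\varphi_j=2^{jn}\varphi(2^j\cdot)$ for $j\ge1$. Let $X=\ell_\qx(L_\px)$ if $A=B$, and $X=L_\px(\ell_\qx)$ if $A=F$. The space $\A$ consists of the $f\in\cS'$ for which $\|f\,|\A\|=\|(w_j(\varphi_j*f))_j\,|X\|$ is finite.

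We also fix $\psi_0,\psi\in\cS$ with the following properties. For some $\varepsilon>0$ and $\gamma\in(1,2]$, $\hat\psi_0$ has no zeros in $\{|\xi|\le\gamma\varepsilon\}$ and $\hat\psi$ has none in $\{\varepsilon/2\le|\xi|\le\gamma\varepsilon\}$. For some $L\in\N_0$ with $L>\alpha_2$, the derivatives of $\hat\psi$ of order less than $L$ vanish at $0$. With $\psi_j=2^{jn}\psi(2^j\cdot)$ for $j\ge1$, set
\[
(\psi_j^*f)_a(x)=\sup_{y\in\Rn}\frac{|\psi_j*f(y)|}{1+|2^j(x-y)|^a},\qquad a>0.
\]
We say that \Pa{} holds for $\A$ if
\[
\|f\,|\A\|\approx\big\|\big(w_j(\psi_j^*f)_a\big)_j\,|X\big\|\qquad\text{for all }f\in\cS'.
\]
We shall need the following result only for large $a$.

\begin{theorem}[{\cite[Theorem~3.1]{AC16}}]\label{thm:AC}
One has $\|f\,|\A\|\approx\|(w_j(\psi_j*f))_j\,|X\|$ for all $f\in\cS'$, and \Pa{} holds under \eqref{old}.
\end{theorem}

\subsection{Dyadic cubes}

Let $\D_j$ be the set of cubes $Q=2^{-j}(m+[0,1)^n)$, $m\in\Z^n$, said to be of level $j$, and let $\D=\bigcup_{j\ge0}\D_j$. For such a cube we write $\ell(Q)=2^{-j}$, $x_Q=2^{-j}m$ and $w_Q=w_j(x_Q)$, and $g_Q=g(x_Q)$ if $g$ is an exponent. The concentric triple of $Q$ is $3Q$. The numbers
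\[
h_Q=|Q|^2(1+|x_Q|)^{-n-1}
\]
are summable over $\D$. If $g\in C^{\log}$ and $|x-x_Q|\lesssim\ell(Q)^{1/2}$, then $|g(x)-g_Q|\lesssim1/\log(e/h_Q)$. Therefore
\begin{equation}\label{freeze}
t^{g(x)}\approx t^{g_Q}\quad\text{if}\quad|x-x_Q|\lesssim\ell(Q)^{1/2}\ \text{ and }\ |\log t|\lesssim\log(e/h_Q).
\end{equation}
We call this standard device \emph{freezing}. It applies in particular on $3Q$ when $\ell(Q)\le2^{-k}$ and $|\log t|\lesssim k$.

For a finitely supported nonnegative sequence $d=(d_Q)_{Q\in\D}$ let
\[
[d]=\max_{U\in\D}\frac1{|U|}\sum_{Q\subset U}d_Q|Q|.
\]
For a finite family $\cP\subset\D$, the number $[\cP]$ is that of its indicator sequence. A well-known form of the John--Nirenberg inequality reads
\begin{equation}\label{JN}
\int\Big(\sum_Qd_Q\chi_Q\Big)^\rho dx\le\lceil\rho\rceil!\,[d]^{\rho-1}\sum_Qd_Q|Q|,\qquad\rho\ge1.
\end{equation}
For integer $\rho$, expand the power, order the cubes by inclusion and sum over the smallest cube first. H\"older's inequality gives the other values of $\rho$.

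\section{The range of the parameter}\label{sec:main}

For $a>0$ and $Q\in\D_j$ put
\[
u_Q(x)=\frac{w_j(x)}{w_Q}\,(1+2^j|x-x_Q|)^{-a}.
\]
The basic testing condition is
\begin{equation}\label{T0}
\|u_Q\,|L_\px\|\lesssim|Q|^{1/p_Q},\qquad Q\in\D.
\end{equation}
The corresponding index is $a_B=\limsup_{k\to\infty}\frac1k\log_2\Omega_k$, where
\[
\Omega_k=\sup_{j\ge0}\,\sup_{Q\in\D_j}\frac{\|w_j\chi_{B(x_Q,2^{k-j})}\,|L_\px\|}{w_Q\,|Q|^{1/p_Q}},\qquad k\in\N.
\]

\begin{theorem}\label{thm:B}
Let $a>0$. Then \Pa{} holds for $\B$ if and only if there are numbers $\tau_j\in(0,1]$ with $\sum_j\tau_j<\infty$ such that
\begin{equation}\label{T}
\Big\|\tau_j^{-(1/\qx-1/q_Q)_+}\,u_Q\,\big|L_\px\Big\|\lesssim|Q|^{1/p_Q},\qquad j\in\N_0,\ Q\in\D_j.
\end{equation}
For constant $q$ this is condition \eqref{T0}. For every $q$, \Pa{} holds if $a>a_B$, and it fails if $a<a_B$ or $a\le n/p^-$.
\end{theorem}

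For the $F$ case we measure the oscillation of the weights near $P\in\D_i$ by
\[
b_k(P)=\frac1{\inf_{3P}w_{i+k}}\Big(\frac1{|3P|}\int_{3P}w_{i+k}(x)^{q_P}\,dx\Big)^{1/q_P},\qquad k\in\N.
\]
The mean number of scales in $R\in\D$ on which this oscillation reaches $t$ is
\[
N_k(R,t)=\frac1{|R|}\sum_{P\in\D,\ P\subset R,\ b_k(P)\ge t}|P|\ \in[0,\infty].
\]
Define
\[
\Gamma_k=\sup\ t\,2^{kn/p_R}\min\{2^{kn},N_k(R,t)\}^{1/q_R-1/p_R},
\]
the supremum being taken over all $t>0$ and all $R\in\D$ with $\ell(R)\le2^{-k}$ and $q<p$ on $3R$. If there is no such cube, $\Gamma_k=0$. Finally,
\[
a_F=\limsup_{k\to\infty}\tfrac1k\log_2(\Omega_k+\Gamma_k).
\]

\begin{theorem}\label{thm:F}
Let $a>0$ and $p^+,q^+<\infty$, and consider the space $\F$.
\begin{enumerate}
\item[(i)] If $a>a_F$, then \Pa{} holds.
\item[(ii)] If \Pa{} holds, then $a\ge a_F$, $a>n/\min\{p^-,q^-\}$, and \eqref{T0} is satisfied.
\item[(iii)] Let $p\le q$. Then $a_F=a_B$, and the condition of Theorem~\ref{thm:B} with $p$ in place of $q$ implies \Pa. If moreover $p$ is constant, then \Pa{} is equivalent to \eqref{T0}.
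\end{enumerate}
\end{theorem}

From $\Omega_k\gtrsim1$, \eqref{ball} and $b_k(P)\lesssim2^{k\alpha}$ we get
\begin{equation}\label{crude}
0\le a_B\le\alpha+\frac n{p^-},\qquad a_B\le a_F\le\alpha+\frac n{\min\{p^-,q^-\}}.
\end{equation}
So the ranges above contain \eqref{old}. They can be considerably larger, as the spaces of variable smoothness show.

\begin{corollary}\label{cor:s}
Let $w_j(x)=2^{js(x)}$ with $s\in C^{\log}_{\mathrm{loc}}$. Then
\[
a_B=s^+-\Big(s-\frac np\Big)^-,\qquad a_F=\max\Big\{s^+-\Big(s-\frac np\Big)^-,\ \frac n{q^-}\Big\}.
\]
In the $B$ case with constant $q$, and in the $F$ case with constant $p\le\qx$, \Pa{} holds if and only if $a\ge a_B$ and $a>n/p^-$. If $s$ is constant, then for all $\px,\qx$ it holds if and only if $a>n/p^-$ in the $B$ case and $a>n/\min\{p^-,q^-\}$ in the $F$ case.
\end{corollary}

No $\log$-H\"older constant appears in these formulas. For general weights the identity $a_F=\max\{a_B,n/q^-\}$ is false, even with constant exponents (Example~\ref{ex:gamma}).

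\begin{remark}
In the two Fourier multiplier theorems of \cite[Section~6]{AC16}, condition \eqref{old} enters only through \Pa. In the notation of that paper, their smoothness assumptions can therefore be relaxed to $2l>a_A+n$ and $\kappa>a_A+n/2$, where $A\in\{B,F\}$. We do not claim that these bounds are optimal.
\end{remark}

\section{Discretization}\label{sec:discrete}

We pass to sequences in the manner of Frazier and Jawerth \cite{FJ90}. For a nonnegative sequence $\lambda=(\lambda_Q)_{Q\in\D}$ put
\[
\lambda_j=\sum_{Q\in\D_j}\lambda_Q\chi_Q,\qquad\|\lambda\|=\|(\lambda_j)_j\,|X\|,\qquad T^a_j\lambda=\sup_{Q\in\D_j}\lambda_Qu_Q.
\]
We call $T^a$ \emph{bounded} if $\|(T_j^a\lambda)_j\,|X\|\lesssim\|\lambda\|$. By the Fatou property it is enough to check this for finitely supported $\lambda$.

\begin{proposition}\label{pro:disc}
\Pa{} holds for $\A$ if and only if $T^a$ is bounded.
\end{proposition}

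\begin{proof}
\emph{Step 1}: Let $T^a$ be bounded. For $f\in\cS'$ put $\lambda_Q=w_Q\sup_Q|\psi_j*f|$, $Q\in\D_j$. Then $w_j|\psi_j*f|\le w_j(\psi_j^*f)_a\lesssim T_j^a\lambda$, and $\lambda_j\lesssim w_j(\psi_j^*f)_b$ for every $b>0$. Theorem~\ref{thm:AC} with large $b$ gives \Pa.

\emph{Step 2}: Assume \Pa. We shall use that $T^b$ is bounded for large $b$. This follows from \eqref{crude} and the sufficiency proofs in Sections~\ref{sec:B} and~\ref{sec:F}, which concern sequences only and do not depend on the present step.

Choose $\zeta,\theta_0\in\cS$ such that $\hat\zeta$ has compact support in $\{\varepsilon/2<|\xi|<\varepsilon\}$, $\theta_0(0)=1$, and convolution with $\zeta$ is the identity on frequencies in a neighbourhood of $\operatorname{supp}\hat\theta_0$. For large $N\in\N$ the function
\[
\theta(x)=\theta_0(x)\prod_{i=1}^n\frac{\sin(\pi x_i/N)}{\pi x_i/N}
\]
satisfies $\zeta*\theta=\theta$, $\theta(0)=1$, and $\theta(Nm)=0$ for $m\in\Z^n\setminus\{0\}$.

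Let $\lambda$ be finitely supported. After splitting it into $N^n$ parts, we may assume that the points $x_Q/\ell(Q)$ with $\lambda_Q>0$ lie in one coset of $N\Z^n$. Put
\[
f=\sum_jf_j,\qquad f_j=\sum_{Q\in\D_j}\frac{\lambda_Q}{w_Q}\,\theta(2^j(\cdot-x_Q)).
\]
Then $f_j=2^{jn}\zeta(2^j\cdot)*f$, and $f_j(x_Q)=\lambda_Q/w_Q$ if $Q\in\D_j$ and $\lambda_Q>0$. Since $\hat\zeta/\hat\psi$ and $\hat\zeta/\hat\psi_0$ belong to $\cS$, we have $|f_j(y)|\lesssim(1+2^j|x-y|)^a(\psi_j^*f)_a(x)$. Thus $T_j^a\lambda\lesssim w_j(\psi_j^*f)_a$. On the other hand, $\varphi_i*f_j=0$ unless $|i-j|\le C$, and the rapid decay of $\theta$ gives $w_i|\varphi_i*f|\lesssim\sum_{|j-i|\le C}T_j^b\lambda$. Hence $\|(T^a_j\lambda)_j\,|X\|\lesssim\|f\,|\A\|\lesssim\|\lambda\|$.
\end{proof}

Until the end of Section~\ref{sec:F} all sequences are finitely supported, and we assume that $w_j=w_Q$ on each $Q\in\D_j$. The latter changes $u_Q$, $\Omega_k$ and $\Gamma_k$ only by bounded factors.

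\begin{lemma}\label{lem:sym}
Let $0<t\le n/a$, $P\in\D_i$ and $k\in\N$. There is $Q\in\D_{i+k}$ with $Q\subset P$ and $\int_Pu_Q^t\,dx\gtrsim k|Q|$.
\end{lemma}

\begin{proof}
Let $Q,Q'$ run through the $2^{kn}$ subcubes of $P$ of level $j=i+k$. By symmetry and the inequality $y+1/y\ge2$,
\begin{align*}
\sum_Q\frac1{|Q|}\int_Pu_Q^t\,dx&\gtrsim\sum_{Q,Q'}\frac{(w_{Q'}/w_Q)^t}{(1+2^j|x_Q-x_{Q'}|)^n}\\
&\ge\sum_{Q,Q'}\frac1{(1+2^j|x_Q-x_{Q'}|)^n}\gtrsim k2^{kn}.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem:T0}
Condition \eqref{T0} holds if $T^a$ is bounded, and also if $a>a_B$. It implies $\Omega_k\lesssim2^{ka}$ and $a>n/p^-$.
\end{lemma}

\begin{proof}
If $T^a$ is bounded, apply it to sequences with one nonzero entry. The claims on $a_B$ and $\Omega_k$ follow from
\[
u_Q\approx\sum_{k\ge1}2^{-ka}\,\frac{w_j}{w_Q}\,\chi_{B(x_Q,2^{k-j})},\qquad Q\in\D_j.
\]
Suppose that \eqref{T0} holds with $a\le n/p^-$, so that $p^-<\infty$. Given $k$, choose $P\in\D_i$ with $i\ge k$ and $p\le p^-+1/k$ on $P$. Let $Q\subset P$ be of level $i+k$. On $P$ we have $|\log u_Q|\lesssim k$, and $|Q|^{p(x)/p_Q}\approx|Q|$ by freezing. So \eqref{T0} gives $\int_Pu_Q^{p^-}dx\lesssim|Q|$. For large $k$ this contradicts Lemma~\ref{lem:sym}.
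\end{proof}

The next lemma says that on a single level testing is sufficient, with no loss in $a$ and for an arbitrary weight.

\begin{lemma}\label{lem:single}
Let $j\in\N_0$, let $v$ be positive and measurable, and put $\tilde u_Q(x)=v(x)v(x_Q)^{-1}(1+2^j|x-x_Q|)^{-a}$. If $\|\tilde u_Q\,|L_\px\|\le K|Q|^{1/p_Q}$ for all $Q\in\D_j$, then
\[
\Big\|\sup_{Q\in\D_j}\lambda_Q\tilde u_Q\,\big|L_\px\Big\|\le cK\,\|\lambda_j\,|L_\px\|,
\]
where $c$ depends only on $n$, $a$ and $p$.
\end{lemma}

\begin{proof}
Let $\|\lambda_j\,|L_\px\|=1$ and $\mu_Q=\lambda_Q/v(x_Q)$. For $P\in\D_i$, $0\le i\le j$, let $Q(P)$ maximize $\mu_Q$ among the subcubes of $P$ of level $j$. For $P\in\D_0$, let $P^\sharp$ maximize $\mu_{Q(P')}(1+|x_P-x_{P'}|)^{-a}$ among all $P'\in\D_0$. For $Q\in\D_j$, let $t_Q$ be the largest of the numbers
\[
\int_Q\lambda_Q^{p(x)}dx\qquad\text{and}\qquad h_P\ \text{ with }\ Q=Q(P)\ \text{ or }\ Q=Q(P^\sharp).
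\]
Then $h_Q\le t_Q\le1$ and $\sum_Qt_Q\lesssim1$. At some $x\in Q$ we have $\lambda_Q\le(t_Q/|Q|)^{1/p(x)}$, so freezing gives
\begin{equation}\label{tQ}
\lambda_Q\lesssim(t_Q/|Q|)^{1/p_Q}.
\end{equation}

We claim that for all $x\in\Rn$ and $Q\in\D_j$ there is $Q'\in\D_j$ with
\[
\lambda_Q\tilde u_Q(x)\lesssim\lambda_{Q'}\tilde u_{Q'}(x)\qquad\text{and}\qquad t_{Q'}^{1/p_{Q'}}\approx t_{Q'}^{1/p(x)}.
\]
If $|x-x_Q|\le1$, let $P\supset Q$ be the smallest dyadic cube with $\ell(P)\ge|x-x_Q|$, and take $Q'=Q(P)$. Then $\mu_{Q'}\ge\mu_Q$ and $2^j|x-x_{Q'}|\lesssim1+2^j|x-x_Q|$. Moreover \eqref{freeze} applies near $P$, because $h_P\le t_{Q'}\le1$.

If $|x-x_Q|>1$, let $x\in P\in\D_0$ and take $Q'=Q(P^\sharp)$. Then
\[
\frac{\mu_Q}{(1+2^j|x-x_Q|)^a}\lesssim\frac{2^{-ja}\mu_{Q'}}{(1+|x_P-x_{P^\sharp}|)^a}\lesssim\frac{\mu_{Q'}}{(1+2^j|x-x_{Q'}|)^a}.
\]
Since $t_{Q'}\ge\max\{h_P,h_{P^\sharp}\}$, both powers of $t_{Q'}$ are comparable to $t_{Q'}^{1/p_\infty}$. The claim is proved.

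The functions $g_Q=\tilde u_Q/(K|Q|^{1/p_Q})$ have modular at most $1$. By the claim and \eqref{tQ},
\[
\sup_Q\lambda_Q\tilde u_Q(x)\lesssim K\sup_Qt_Q^{1/p(x)}g_Q(x).
\]
The last supremum has modular at most $\sum_Qt_Q\int g_Q^{p(x)}dx\lesssim1$. This remains true if $p$ takes the value $\infty$.
\end{proof}

\section{The Besov case}\label{sec:B}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
\emph{Step 1}: We show that \eqref{T} implies the boundedness of $T^a$. Let $\|\lambda\|\le1$ and $\sigma_j=\mathfrak m(\lambda_j)+\tau_j+2^{-j}$. Then $\sum_j\sigma_j\lesssim1$ and $\|\sigma_j^{-1/\qx}\lambda_j\,|L_\px\|\le1$. Let $Q\in\D_j$. From $\max\{\tau_j,2^{-j}\}\le\sigma_j\le3$ we get $\sigma_j^{-1/q(x)}\approx\sigma_j^{-1/q_Q}$ on $Q$, and
\[
\sigma_j^{1/q_Q-1/q(x)}\lesssim\tau_j^{-(1/q(x)-1/q_Q)_+},\qquad x\in\Rn.
\]
Apply Lemma~\ref{lem:single} to $v=\sigma_j^{-1/\qx}w_j$ and the coefficients $\sigma_j^{-1/q_Q}\lambda_Q$. It gives $\|\sigma_j^{-1/\qx}T_j^a\lambda\,|L_\px\|\le C$, so $\sum_j\mathfrak m(T_j^a\lambda/C)\le\sum_j\sigma_j\lesssim1$.

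\emph{Step 2}: Conversely, let $T^a$ be bounded with constant $C_0$. Let $Q\in\D_j$ and $t\in\{1,2^{-1},\dots,2^{-j}\}$. By freezing there is $c>0$, independent of $j$, $Q$ and $t$, such that
\[
\lambda_Q=c\,t^{1/q_Q}|Q|^{-1/p_Q}\qquad\text{satisfies}\qquad\mathfrak m(\lambda_Q\chi_Q)\le t.
\]
Call $t$ \emph{bad for $j$} if for some $Q\in\D_j$
\[
\|t^{1/q_Q-1/\qx}u_Q\,|L_\px\|>4^{1/q^-}c^{-1}C_0\,|Q|^{1/p_Q}.
\]
For this cube $\|(4t)^{-1/\qx}\lambda_Qu_Q/C_0\,|L_\px\|>1$, whence $\mathfrak m(\lambda_Qu_Q/C_0)\ge4t$.

Let $J$ be the set of levels that have a bad value, and let $t_j$ be the largest bad value for $j\in J$. Using one cube on each level of a finite set $J'\subset J$, we find that
\[
\sum_{j\in J'}t_j\le1\qquad\text{implies}\qquad\sum_{j\in J'}4t_j\le1.
\]
In particular every $t_j\le1/4$. Adding one level at a time, we conclude that $\sum_{j\in J}t_j\le1/4$. Put $\tau_j=2t_j$ for $j\in J$ and $\tau_j=2^{-j}$ otherwise. This sequence is summable, and neither $1$ nor $\tau_j$ is bad for $j$. Now \eqref{T} follows from
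\[
\tau_j^{-(1/q(x)-1/q_Q)_+}\le1+\tau_j^{1/q_Q-1/q(x)}.
\]

\emph{Step 3}: Let $a>a'>a_B$, so that \eqref{T0} holds for $a'$. If $\tau_j=2^{-\delta j}$ with small $\delta>0$, then \eqref{move} bounds the power of $\tau_j$ in \eqref{T} by $C(1+2^j|x-x_Q|)^{a-a'}$. Thus \eqref{T} holds for $a$. Proposition~\ref{pro:disc} and Lemma~\ref{lem:T0} complete the proof.
\end{proof}

\begin{remark}
Enlarging $\mathfrak m(\lambda_j)$ by $2^{-j}$ and treating its power as a weight is an idea from \cite[Lemma~4.7]{AH10}. The sequence $(\tau_j)_j$ plays the same role as the summable error term in the classical embedding criteria for Musielak--Orlicz spaces.
\end{remark}

\section{The Triebel--Lizorkin case}\label{sec:F}

In this section $r=p/q$. As $p$ and $q$ are bounded, $p$, $q$ and $r$ belong to $C^{\log}$. We write $\varrho$ for the modular of $X=L_\px(\ell_\qx)$, and $\varrho(\lambda)=\varrho((\lambda_j)_j)$. By freezing, \eqref{T0} implies for each fixed $C$ that
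\begin{equation}\label{near}
\int_{|x-x_Q|\le C\ell(Q)^{1/2}}u_Q(x)^{p(x)}\,dx\lesssim|Q|,\qquad Q\in\D.
\end{equation}

Fix $M>\alpha+1+1/p^-$. We call $\lambda$ \emph{reduced} if $\|\lambda\|\le1$ and every nonzero entry satisfies $\lambda_Q\ge h_Q^M$. The following lemma adapts the usual stopping time decomposition of sequence spaces, cf.\ \cite{FJ90}.

\begin{lemma}\label{lem:stop}
Let $\lambda$ be reduced. Its support splits into families $\cA_\nu$, $\nu\in\Z$, such that $|\nu|+|\log\lambda_Q|\lesssim\log(e/h_Q)$ for $Q\in\cA_\nu$, and
\begin{equation}\label{stop}
\sum_{Q\in\cA_\nu}c_Q\chi_Q\le1,\qquad\sum_\nu\sum_{S\in\cM_\nu}2^{\nu r_S}|S|\lesssim\varrho(\lambda).
\end{equation}
Here $c_Q=2^{-\nu}\lambda_Q^{q_Q}$ for $Q\in\cA_\nu$, and $\cM_\nu$ is the set of maximal cubes of $\cA_\nu$.
\end{lemma}

\begin{proof}
Let $\sigma_Q=\sum_{Q'\supset Q}\lambda_{Q'}^{q_{Q'}}$, where $Q'=Q$ is included. Put $Q$ in $\cA_\nu$ if $\lambda_Q>0$ and $2^{\nu-1}<\sigma_Q\le2^\nu$. The logarithmic bounds follow from $h_Q^M\le\lambda_Q\lesssim|Q|^{-1/p^-}$. The first inequality in \eqref{stop} is seen by considering the smallest cube of $\cA_\nu$ that contains a given point. The function $G=\sum_Q\lambda_Q^{q_Q}\chi_Q$ exceeds $2^{\nu-1}$ on the disjoint cubes $S\in\cM_\nu$. By freezing, the double sum in \eqref{stop} is therefore at most a constant times
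\[
\int\sum_{\nu:\,2^{\nu-1}<G(x)}2^{\nu r(x)}\,dx\lesssim\int G(x)^{r(x)}dx\approx\varrho(\lambda).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:F}\,(i)]
Fix $a>a_F$. Then \eqref{T0} holds and $\Gamma_k\lesssim2^{ka}$. It suffices to prove that $T^{a'}$ is bounded for every $a'>a$.

\emph{Step 1}: We localize. We have $T_j^{a'}\lambda\lesssim\sum_{k\ge1}2^{-ka'}T_{j,k}\lambda$, where
\[
T_{j,k}\lambda=\sup_{Q\in\D_j}\lambda_Q\,\frac{w_j}{w_Q}\,\chi_{B(x_Q,2^{k-j})}.
\]
So it is enough to show, for each $\delta\in(0,1)$ and for $\|\lambda\|\le1$, that
\begin{equation}\label{goal}
\|(T_{j,k}\lambda)_j\,|X\|\lesssim k^C2^{kn\delta/p^-}2^{ka}.
\end{equation}
Constants may depend on $\delta$, but never on $k$.

Lemma~\ref{lem:single} gives $\|T_{j,k}\lambda\,|L_\px\|\lesssim2^{ka}$ for each $j$, which disposes of the levels $j<2k$. For $j\ge2k$, the entries $\lambda_Q<h_Q^M$ contribute at most $C2^{-j}(1+|x|)^{-M(n+1)}$ to $T_{j,k}\lambda(x)$, and this sequence belongs to $X$. Hence we may assume that $\lambda$ is reduced and vanishes on the levels $j<2k$.

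Split $\lambda$ according to the cube $R\in\D_k$ that contains $Q$. The modulars of the parts add up to $\varrho(\lambda)$. Their images are supported in the cubes $3R$, which have bounded overlap, and $2^{kap(x)}\approx2^{kap_R}$ on $3R$. Thus \eqref{goal} will follow if we prove, for $\lambda$ supported on the subcubes of one $R\in\D_k$, that
\begin{equation}\label{goal2}
\varrho\big((T_{j,k}\lambda)_j\big)\lesssim k^C2^{kn\delta}2^{kap_R}\varrho(\lambda).
\end{equation}

\emph{Step 2}: We decompose the weights. For $P\in\D_i$ with $P\subset R$, let $Q(P)$ maximize $\lambda_Q/w_Q$ among the subcubes of $P$ of level $j=i+k$. We ignore those $P$ for which $\lambda_{Q(P)}=0$. Put $v_P=\chi_{3P}\,w_j/\inf_{3P}w_j$. Then $1\le v_P\lesssim2^{k\alpha}$ on $3P$, and $T_{j,k}\lambda\le\sup_{P\in\D_i}\lambda_{Q(P)}v_P$.

For $l\in\N_0$, the set $E_P=\{2^l\le v_P<2^{l+1}\}$ is a union of cubes of level $j$. For $\beta\in\{1,2,4,\dots\}$, let $\cP$ be the family of those $P$ with $\beta\le|E_P|/|Q(P)|<2\beta$. It is nonempty for only $O(k^2)$ pairs $(l,\beta)$, and then $l\lesssim k$ and $\beta\lesssim2^{kn}$. In the notation of Lemma~\ref{lem:stop}, set
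\[
H=\sum_\nu2^\nu g_\nu,\qquad g_\nu=\sum_{P\in\cP,\ Q(P)\in\cA_\nu}c_{Q(P)}\chi_{E_P}.
\]
Since $\ell(P)\le\ell(Q(P))^{1/2}$, freezing shows that $\sum_j(T_{j,k}\lambda)^{q(x)}$ is at most a constant times the sum of the functions $2^{lq_R}H$ over all pairs $(l,\beta)$. Fix a pair and let
\[
K=1+\beta\min\{1,2^{-kn}[\cP]\}\lesssim2^{kn}.
\]
Then \eqref{goal2} is a consequence of the two estimates
\begin{gather}
2^{lp_R}\beta K^{(r_R-1)_+}\lesssim2^{kap_R},\label{I}\\
\int H^{r(x)}dx\lesssim k^C2^{kn\delta}\beta K^{(r_R-1)_+}\varrho(\lambda).\label{II}
\end{gather}

\emph{Step 3}: We prove \eqref{I}. Take $P\in\cP$, and let $Q\subset3P$ be a cube of the level $j$ of $Q(P)$ on which $w_j$ is smallest. Then $u_Q\gtrsim2^{l-ka}$ on $E_P$, and \eqref{near} gives
\begin{equation}\label{I0}
2^{lp_R}\beta\lesssim2^{kap_R}.
\end{equation}
Let $[\cP]$ be attained at $U\subset R$. If $r\le1$ somewhere in $3R$, then $(r_R-1)_+\lesssim1/k$, and \eqref{I0} suffices. Otherwise $q<p$ on $3U$. Every $P\in\cP$ satisfies $b_k(P)\ge t$, where $t=c\,2^l(\beta2^{-kn})^{1/q_R}$ with a fixed $c>0$. Hence $N_k(U,t)\ge[\cP]\ge1$, and by freezing
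\[
t\,2^{kn/p_R}\min\{2^{kn},[\cP]\}^{1/q_R-1/p_R}\lesssim\Gamma_k\lesssim2^{ka}.
\]
Raised to the power $p_R$, this reads $2^{lp_R}\beta(K-1)^{r_R-1}\lesssim2^{kap_R}$. Together with \eqref{I0} it gives \eqref{I}.

\emph{Step 4}: We prove \eqref{II}. Let $\rho=\max\{1,\sup_{3R}r\}+\delta$. For $x\in3R$,
\begin{equation}\label{pointwise}
H(x)^{r(x)}\lesssim\sum_\nu2^{\nu r(x)}\big(\chi_{\{g_\nu>0\}}(x)+g_\nu(x)^\rho\big).
\end{equation}
Indeed, write the right-hand side as $D^{r(x)}$. Then $g_\nu(x)=0$ if $2^\nu>D$, and $g_\nu(x)\le(2^{-\nu}D)^{r(x)/\rho}$ otherwise. Summing a geometric series gives $H(x)\lesssim D$.

Put $\Sigma_\nu=\sum_{S\in\cM_\nu}2^{\nu r_S}|S|$. Fix $S\in\cM_\nu$ and consider the $P$ that occur in $g_\nu$ and have $Q(P)\subset S$. On their sets $E_P$ we have $|x-x_S|\lesssim\ell(S)^{1/2}$, so $2^{\nu r(x)}\approx2^{\nu r_S}$. If $P\subset S$, then $E_P\subset3S$. The remaining $P$ contain $S$ and so have distinct levels; their sets $E_P$ have total measure at most $4\beta|S|$. Moreover $\sum c_{Q(P)}|E_P|\le2\beta|S|$ by \eqref{stop}. Summing over $S$, we obtain
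\begin{equation}\label{low}
\int2^{\nu r(x)}\big(\chi_{\{g_\nu>0\}}+g_\nu\big)\,dx\lesssim\beta\,\Sigma_\nu.
\end{equation}

Next, split each $E_P$ into cubes of side $2^{-k}\ell(P)$, so that $g_\nu=\sum_Qd_Q\chi_Q$ with $d_Q\le3^n$. We claim that $[d]\lesssim kK$. Given $U\in\D$, the cubes $Q\subset U$ with $\ell(Q)\ge2^{-k}\ell(U)$ contribute at most $3^n(k+1)|U|$ to $\sum_{Q\subset U}d_Q|Q|$. The smaller ones come from cubes $P\subset3U$. For each of the $3^n$ dyadic cubes $U'$ that form $3U$, \eqref{stop} and $c_Q\le1$ give
\[
\sum_{P\subset U'}c_{Q(P)}|E_P|\le2\beta\sum_{P\subset U'}c_{Q(P)}|Q(P)|\le2\beta\min\{1,2^{-kn}[\cP]\}\,|U|,
\]
where $P$ runs over the cubes occurring in $g_\nu$. This proves the claim.

Apply \eqref{JN} inside each maximal cube of the support of $d$. On such a cube $2^{\nu r(x)}$ is comparable to a constant. With \eqref{low} we get
\[
\int2^{\nu r(x)}g_\nu^\rho\,dx\lesssim(kK)^{\rho-1}\beta\,\Sigma_\nu.
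\]
Since $\rho-1\le(r_R-1)_++\delta+C/k$, we have $(kK)^{\rho-1}\lesssim k^C2^{kn\delta}K^{(r_R-1)_+}$. Now \eqref{II} follows from \eqref{pointwise}, \eqref{low} and $\sum_\nu\Sigma_\nu\lesssim\varrho(\lambda)$.
\end{proof}

For the converse we test on cubes that occupy a fraction $2^{-kn}$ of each of up to $2^{kn}$ scales. In the unweighted case with constant exponents this idea is due to Christ and Seeger \cite{CS06}. Here the cubes are chosen according to the weights.

\begin{lemma}\label{lem:test}
Let $T^a$ be bounded, $k\in\N$ and $R\in\D$, with $\ell(R)\le2^{-k}$ and $q<p$ on $3R$. Let $\cP$ be a finite nonempty family of dyadic subcubes of $R$ with $\theta:=2^{-kn}[\cP]\le1$. For each $P\in\cP$, let $Q(P)\subset3P$ be a dyadic cube of side $2^{-k}\ell(P)$. Then
\[
\sum_{P\in\cP}\int_{3P}u_{Q(P)}^{q_R}\,dx\lesssim\theta^{1/r_R}|R|.
\]
\end{lemma}

\begin{proof}
The family $\mathcal Q=\{Q(P):P\in\cP\}$ has total measure at most $\theta|R|$. Also $[\mathcal Q]\lesssim1$. Indeed, among the cubes $Q(P)\subset U$, those with $\ell(P)\ge\ell(U)$ number at most $3^n$ on each level. The others have $P\subset3U$, and so total measure at most $3^n\theta|U|$.

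Let $\lambda_Q=z:=(\theta|R|)^{-1/p_R}$ for $Q\in\mathcal Q$, and $\lambda_Q=0$ otherwise. As $2^{-kn}\le\theta\le1$, powers of $z$ and $\theta$ can be frozen on $3R$. By \eqref{JN},
\[
\varrho(\lambda)\lesssim\frac1{\theta|R|}\int\Big(\sum_{Q\in\mathcal Q}\chi_Q\Big)^{r^+}dx\lesssim1.
\]
Put $W=\sum_Pu_{Q(P)}^{q_R}\chi_{3P}$. We have $|\log u_{Q(P)}|\lesssim k$ on $3P$, and the cubes $3P$ of one level have bounded overlap. Hence $\sum_j(T^a_j\lambda)^{q(x)}\gtrsim z^{q(x)}W$, and
\[
\frac1{|R|}\int_{3R}\big(\theta^{-1/r_R}W\big)^{r(x)}dx\approx\int z^{p(x)}W^{r(x)}dx\lesssim1.
\]
It remains to use that $y\le1+y^{r(x)}$ for $y\ge0$ and $x\in3R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:F}\,(ii)]
By Proposition~\ref{pro:disc}, $T^a$ is bounded. Lemma~\ref{lem:T0} gives \eqref{T0}, $\Omega_k\lesssim2^{ka}$ and $a>n/p^-$.

\emph{Step 1}: We show that $\Gamma_k\lesssim2^{ka}$, which yields $a\ge a_F$. Let $R$ and $t$ be as in the definition of $\Gamma_k$, with $N=\min\{2^{kn},N_k(R,t)\}>0$. Collect cubes $P\subset R$ with $b_k(P)\ge t$ into a family $\cP$, one at a time, until $[\cP]\ge N/2$. Each new cube raises $[\cP]$ by at most $1$, so $1\le[\cP]\le2^{kn}$. Let $[\cP]$ be attained at $U\subset R$, and discard the cubes not contained in $U$. Then $\sum_{P\in\cP}|P|=[\cP]|U|$.

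Choose $Q(P)\subset3P$ of side $2^{-k}\ell(P)$ with the smallest weight $w_{Q(P)}$. By freezing, $\int_{3P}u_{Q(P)}^{q_U}dx\gtrsim(2^{-ka}t)^{q_U}|P|$. Lemma~\ref{lem:test}, applied in $U$, gives
\[
2^{-ka}t\,[\cP]^{1/q_U}\lesssim(2^{-kn}[\cP])^{1/p_U}.
\]
Freezing once more, we arrive at $t\,2^{kn/p_R}N^{1/q_R-1/p_R}\lesssim2^{ka}$.

\emph{Step 2}: Suppose that $a\le n/q^-$. Then $q^-<p^-$. For large $k$ choose $R$ with $\ell(R)\le2^{-k}$ and $q\le q^-+1/k<p^-$ on $3R$. Let $\cP$ consist of the first $2^{kn}$ generations of dyadic subcubes of $R$, so that $\theta=1$. Choose $Q(P)$ by Lemma~\ref{lem:sym} with $t=q^-$. Since $u_{Q(P)}^{q_R}\approx u_{Q(P)}^{q^-}$ on $P$, Lemma~\ref{lem:test} gives $k|R|\lesssim|R|$. This is false for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:F}\,(iii)]
If $p\le q$, then $\Gamma_k=0$ and $a_F=a_B$. In view of (ii), only the sufficiency has to be proved. By Section~\ref{sec:B}, the hypothesis makes $T^a$ bounded with respect to $Y=\ell_\px(L_\px)=L_\px(\ell_\px)$, and $Y\hookrightarrow X$. In particular \eqref{near} holds. Let $\|\lambda\|\le1$ in $X$. The entries $\lambda_Q<h_Q^M$ form a sequence of bounded quasi-norm in $Y$, so we may assume that $\lambda$ is reduced. We split $u_Q$ into its parts outside and inside $B_Q=B(x_Q,\ell(Q)^{1/2})$.

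\emph{Step 1}: We treat the outer parts. For each $j$, keep in each cube of level $\lceil j/2\rceil$ one $Q\in\D_j$ that maximizes $\lambda_Q/w_Q$, and delete the other entries. The resulting sequence $\tilde\lambda$ satisfies $\lambda_Qu_Q\lesssim T_j^a\tilde\lambda$ outside $B_Q$, for every $Q\in\D_j$. The kept cubes inside $S\in\D_i$ have total measure at most $\sum_{j\ge i}(2^{-jn}+2^{-n\lfloor j/2\rfloor}|S|)\lesssim|S|$. If $Q\in\cA_\nu$ and $Q\subset S\in\cM_\nu$, then
\begin{equation}\label{height}
\lambda_Q^{p(x)}\lesssim2^{\nu r_S}\qquad\text{for }|x-x_Q|\lesssim\ell(Q)^{1/2}.
\end{equation}
So \eqref{stop} shows that $\tilde\lambda$ has bounded modular in $Y$. This settles the outer parts.

\emph{Step 2}: We treat the inner parts. For $S\in\cM_\nu$ put
\[
V_S(x)=\sum_j\ \max_{Q\in\cA_\nu\cap\D_j,\ Q\subset S}(\lambda_Qu_Q(x))^{q(x)}\chi_{B_Q}(x).
\]
By \eqref{stop} and $r\le1$, it suffices to show that $\int V_S^{r(x)}dx\lesssim2^{\nu r_S}|S|$.

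The function $u_Q$ is comparable to a constant on each cube of the level of $Q$, so \eqref{near} gives $u_Q\lesssim1$ on $B_Q$. Hence $\int_{B_Q}u_Q^{q(x)}dx\lesssim|Q|$, and $\int V_S\,dx\lesssim2^\nu|S|$ by \eqref{stop}. On $3S$ we have $V_S^{r(x)}\lesssim2^{\nu r_S}(1+2^{-\nu}V_S)$, which gives the required bound there.

For $x\notin3S$, the distances $|x-x_Q|$ with $Q\subset S$ are all comparable. Let $Q_j$ maximize $\lambda_Q/w_Q$ among the cubes in the $j$-th term of $V_S$. Then
\[
V_S(x)^{r(x)}\lesssim\sum_j(\lambda_{Q_j}u_{Q_j}(x))^{p(x)}\chi_{\{|x-x_{Q_j}|\le C2^{-j/2}\}}.
\]
By \eqref{height} and \eqref{near}, the integral of this sum is at most a constant times $2^{\nu r_S}\sum_j|Q_j|\le2\cdot2^{\nu r_S}|S|$.
\end{proof}

\section{Special weights}\label{sec:examples}

\begin{proof}[Proof of Corollary~\ref{cor:s}]
Put $a_0=s^+-(s-n/p)^-$, so that $a_0\ge n/p^-$. We show that \eqref{T0} holds if and only if $a\ge a_0$ and $a>n/p^-$.

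Fix $y\in\Rn$ and a ball $U$. For $y\in Q\in\D_j$ we have, uniformly in $j$,
\begin{equation}\label{far}
|Q|^{-1/p_Q}u_Q(x)\gtrsim2^{j(s(x)-s(y)+n/p(y)-a)},\qquad x\in U.
\end{equation}
So \eqref{T0} forces $a\ge a_0$, and also $a>n/p^-$ by Lemma~\ref{lem:T0}. Conversely, assume both inequalities and take $a'\in(n/p^-,a)$. Choose $\delta>0$ such that $|s(x)-s(y)|\le a-a'$ whenever $|x-y|\le\delta$. Using \eqref{move} for $|x-x_Q|\le\delta$, and $a\ge a_0$ otherwise, we get
\[
u_Q(x)\lesssim(1+2^j|x-x_Q|)^{-a'}+|Q|^{1/p_Q}(1+|x-x_Q|)^{-a}.
\]
Now \eqref{T0} follows from \eqref{ball}.

Lemma~\ref{lem:T0} gives $a_B=a_0$. If $\ell(P)\le2^{-k}$, then $b_k(P)\approx1$ by the $\log$-H\"older continuity of $s$. Thus $\Gamma_k\lesssim2^{kn/q^-}$. On the other hand, $a_F\ge n/q^-$ by parts (i) and (ii) of Theorem~\ref{thm:F}. This gives the formula for $a_F$, and the other assertions follow from the two theorems.
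\end{proof}

\begin{example}[the critical Besov case depends on $q$]
In the situation of Corollary~\ref{cor:s}, let $a=a_B>n/p^-$. Suppose that $s=s^+$ on a ball $U$, and that $s-n/p$ attains its infimum at $y$. Then \Pa{} holds for the Besov spaces with constant $q$. It fails if $\sup_Uq<q(y)$, because \eqref{far} and \eqref{T} would then keep $\tau_j$ away from zero.
\end{example}

\begin{example}[the term $\Gamma_k$ is needed]\label{ex:gamma}
Let $q<p<\infty$ be constants and $\alpha>0$. For each $k\in\N$ choose a set $I_k$ of $2^{kn}$ integers $i\ge2k$, in such a way that all the intervals $[i-k,i+k]$, $i\in I_k$, $k\in\N$, are disjoint. With distances taken in the maximum norm, put
\[
w_j(x)=\max\big\{1,\,2^{-|j-i|}\operatorname{dist}(2^ix,2^k\Z^n)\big\}^\alpha\qquad\text{if }i\in I_k,\ |j-i|\le k,
\]
and $w_j=1$ for all other $j$. Then $\w\in\mathcal W^\alpha_{-\alpha,\alpha}$, and $b_k(P)\ge c2^{k\alpha}$ for $P\in\D_{i-k}$, $i\in I_k$. So $N_k(R,c2^{k\alpha})\ge2^{kn}$ for $R\in\D_k$. In view of \eqref{crude},
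\[
a_F=\alpha+n/q>\max\{a_B,n/q\}.
\]
\end{example}

\begin{example}[the critical Triebel--Lizorkin case]\label{ex:matrix}
Let $q<p<\infty$ be constants, $r=p/q$, $a>n/q$ and $\sigma=a-n/p$. Let $Z=(z_{ml})_{m,l\ge1}$ have entries in $[0,1]$, with $z_{ml}=0$ for $m>l$. The boundedness problem on $\ell_r$ for any nonnegative matrix with bounded entries reduces to this form: normalize, and place its finite sections above the diagonal in disjoint rows and columns. With $e_1=(1,0,\dots,0)$, define
\[
\omega_j(x)=2^{-\sqrt j}+\sum_{m,l}z_{ml}\,m^{aq}\,2^{-|j-l|-|x-2me_1|}
\]
and $w_j(x)=\big(2^{j\sigma}\omega_j(x)^{1/q}\big)^{\min\{|x|,1\}}$. We claim that \emph{$\w$ is an admissible weight sequence with $a_F=a$, and that \Pa{} holds for $F^{\w}_{p,q}$ if and only if $Z$ is bounded on $\ell_r$.}

We have $2^{-\sqrt j}\le\omega_j\lesssim(1+j)^{aq}$, and $\log_2\omega_j(x)$ is $1$-Lipschitz in $j$ and in $x$. Hence $w_{j+1}\approx w_j$, $w_j\gtrsim1=w_j(0)$ and, as in \eqref{move},
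\[
w_j(x)/w_j(y)\le2^{C(1+j)\min\{1,|x-y|\}}\lesssim(1+2^j|x-y|)^{C\min\{1,|x-y|\}}.
\]
So $\w$ is admissible. Fix $a'\in(n/q,a)$ and put $K_j(x)=2^{-j\sigma}w_j(x)(1+|x|)^{-a}$. Then
\begin{equation}\label{split}
u_Q(x)\lesssim(1+2^j|x-x_Q|)^{-a'}+|Q|^{1/p}K_j(x),\qquad Q\in\D_j.
\end{equation}
If $|x-x_Q|\le\delta$ with $\delta$ small, this follows from the preceding display. If $|x-x_Q|>\delta$ and $|x_Q|\ge1$, use $w_j(x)/w_Q\lesssim2^{C\sqrt j}$. In the remaining case use $w_Q\gtrsim1$ and $|x-x_Q|\gtrsim1+|x|$. In the other direction, $u_Q\ge|Q|^{1/p}K_j$ if $x_Q=0$.

The first term in \eqref{split} gives a bounded operator, by the unweighted case. For any $\lambda$, the numbers $c_j=2^{-jn/p}\max_{Q\in\D_j}\lambda_Q$ satisfy $\|c\,|\ell_p\|\lesssim\|\lambda\|$. To see this, compare distribution functions, using that cubes of distinct levels have total measure at most twice that of their union. If $\lambda$ is supported on the cubes $[0,2^{-j})^n$, the reverse inequality holds by Young's inequality for sequences. Therefore \Pa{} is equivalent to
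\begin{equation}\label{matrix}
\Big\|\sum_jy_jK_j^q\,\big|L_r\Big\|\lesssim\|y\,|\ell_r\|,\qquad y_j\ge0.
\end{equation}
Now $K_l^q\gtrsim z_{ml}$ on the disjoint balls $B(2me_1,1)$, while
\[
K_j(x)^q\le\frac{2^{-j\sigma q}+\omega_j(x)}{(1+|x|)^{aq}}\lesssim\frac{2^{-\sqrt j}}{(1+|x|)^{aq}}+\sum_{m,l}z_{ml}\,2^{-|j-l|-|x-2me_1|/2}.
\]
Thus \eqref{matrix} holds exactly when $Z$ is bounded on $\ell_r$.

For a parameter $b>a$, estimate \eqref{split} holds with $2^{-j(b-a)}K_j$ in place of $K_j$. As $\|K_j\,|L_p\|\lesssim(1+j)^a$, the operator $T^b$ is bounded. For $b<a$, condition \eqref{T0} fails on the cubes with $x_Q=0$, since $w_j(x)\ge2^{j\sigma-\sqrt j/q}$ for $|x|\ge1$. Hence $a_F=a$, and the claim is proved.

If $z_{1l}=1$ for all $l$ and the other entries vanish, the same estimates show that \eqref{T0} holds while \Pa{} fails. So the last assertion of Theorem~\ref{thm:F}\,(iii) is false for every pair of constants $q<p$.
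\end{example}

\end{document}
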